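\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TST}{\mathrm{TST}}
\newcommand{\TSTI}{\mathrm{TSTI}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{A short proof that the Simple Theory of Types with Infinity decides the $\forall^*\exists^*$ sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dawar, Forster and McKenzie proved that the Simple Theory of Types with Infinity ($\TSTI$) decides a sentence
$$\forall x_1^{r_1} \cdots \forall x_k^{r_k} \exists y_1^{s_1} \cdots \exists y_l^{s_l} \theta \qquad (\theta \textrm{ quantifier-free})$$
provided that the types $s_1, \ldots, s_l$ are all distinct or all equal. We give a short, self-contained proof of this theorem from a pigeonhole lemma. The proof makes no use of the proviso, so it also establishes their conjecture that $\TSTI$ decides all $\forall^*\exists^*$ sentences. It follows that Quine's $\NF$ decides all stratified $\forall^*\exists^*$ sentences.
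\end{abstract}

\section{Introduction}

By a theorem of Hinnion \cite{hin75}, a model of Quine's set theory $\NF$ contains a copy of each finite binary structure, and so $\NF$ settles all purely existential sentences. Dawar, Forster and McKenzie \cite{dfm17} took up the next case, that of two blocks of quantifiers. Their main theorem says that the Simple Theory of Types with Infinity ($\TSTI$) decides the sentence $\forall x_1^{r_1} \cdots \forall x_k^{r_k} \exists y_1^{s_1} \cdots \exists y_l^{s_l} \theta$, where $\theta$ is quantifier-free and superscripts are types, in two cases:
\begin{itemize}
\item[(A)] $s_1 > \ldots > s_l$,
\item[(B)] $s_1 = \ldots = s_l$.
\end{itemize}
They deduced that $\NF$ decides the corresponding stratified sentences, and proposed that no condition on the types is needed.

\begin{quote}
{\bf Conjecture} \cite{dfm17}: Every $\forall^*\exists^*$ sentence is decided by $\TSTI$.
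\end{quote}

Rouvelas \cite{rou17a, rou17b} later showed that a weak type theory with infinitely many atoms decides further classes of sentences, including certain $\forall^*\exists^*$ sentences. His classes are also defined by conditions on the types of the quantified variables, and we do not reprove his results. We know of no earlier proof of the conjecture.

The proof in \cite{dfm17} transfers a sentence and its negation to finite models by two different methods. The harder transfer builds a doubly indexed family of colourings of two models, classifies the colours, matches the sizes of the colour classes up to shrinking thresholds, and ends with separate arguments for (A) and (B).

We replace all of this by one direct transfer, which proves the conjecture as well. Given witnesses to an $\exists^*\forall^*$ sentence in an infinite model $\M$, we define points of a second model $\N$ so that each finite part of $\N$ embeds in $\M$ with these points going to the witnesses. A counterexample in $\N$ would then give a counterexample in $\M$. Since we choose where the embeddings land, we need not describe all the points of $\M$. It is enough to have a rich supply of points that the witnesses cannot tell apart, and a pigeonhole argument provides one.

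Some of the ingredients are familiar. Lemma \ref{Th:Pigeonhole} and the point-by-point construction of an embedding adapt the standard proofs that the random graph has the pigeonhole property and is universal (see \cite{cam97}). Closing a finite set under witnesses to extensionality is a step taken in \cite[Section 3]{dfm17}; we count these witnesses using an observation of Bondy \cite{bon72}. No result from these papers is assumed below.

\section{Background and definitions}

The language of type theory has variables $x^n, y^n, \ldots$ of each type $n \in \mathbb{N}$. Its atomic formulae are $x^n = y^n$ and $x^n \in y^{n+1}$. A structure $\M$ for this language has a domain $M_n$ for each $n$, and the points of $M_0$ are its atoms.

\begin{definition}
The axioms of $\TST$ are the universal closures of
\begin{itemize}
\item[] (Extensionality) $\forall z^n (z^n \in x^{n+1} \leftrightarrow z^n \in y^{n+1}) \rightarrow x^{n+1} = y^{n+1}$,
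\item[] (Comprehension) $\exists y^{n+1} \forall x^n (x^n \in y^{n+1} \leftrightarrow \psi)$, where $y^{n+1}$ is not free in $\psi$.
\end{itemize}
The theory $\TST^\infty$ adds, for each $m \in \mathbb{N}$, the sentence `there are at least $m$ atoms'. The theory $\TSTI$ adds to $\TST$ the sentence `some set of atoms has an injection into itself that is not onto'.
\end{definition}

A model of $\TSTI$ has infinitely many atoms, so it is a model of $\TST^\infty$. A sentence is $\forall^*\exists^*$ if it has the form $\forall \vec{x}\, \exists \vec{y}\, \theta$ with $\theta$ quantifier-free, and $\exists^*\forall^*$ sentences are defined dually. A theory \emph{decides} a sentence if it proves it or refutes it; equivalently, if the sentence has the same truth value in all of its models.

Let $\M \models \TST$. Using Extensionality we identify a point of $M_{n+1}$ with the set of its members in $M_n$, while still regarding points of different types as distinct. The words `finite' and `infinite' always have their external meaning, and a subset of $M_n$ need not be a point of $M_{n+1}$. Every finite subset of $M_n$ is such a point, by Comprehension. In particular, if $M_0$ is infinite then so is every $M_n$.

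For a set $A$ of points of $\M$ we write $A_n = A \cap M_n$. In order to treat atoms along with the other points we put $M_{-1} = A_{-1} = \emptyset$ and regard atoms as having no members.

\begin{definition}
Let $\M, \N \models \TST$. A set $A \subseteq \M$ is \emph{extensional} if $a \cap A_n \neq a' \cap A_n$ for all $n \in \mathbb{N}$ and all distinct $a, a' \in A_{n+1}$. An \emph{embedding} of a set $X \subseteq \N$ into $\M$ is a type-preserving injection $f$ such that
$$z \in x \iff f(z) \in f(x) \qquad \textrm{for all } n \in \mathbb{N},\ z \in X_n \textrm{ and } x \in X_{n+1}.$$
\end{definition}

Embeddings preserve the truth values of quantifier-free formulae.

\begin{definition}
A formula of the one-sorted language of set theory is \emph{stratified} if types can be assigned to its variables so that it becomes a formula of type theory. The axioms of $\NF$ \cite{qui37} are extensionality and comprehension for stratified formulae.
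\end{definition}

The standard reference for $\NF$ and its subsystems is \cite{for95}.

\section{Large sets have the pigeonhole property}

In this section $\M$ is a model of $\TST^\infty$. We will call a collection of points large if, away from finitely many exceptions, it realises every finite pattern of members and non-members infinitely often.

\begin{definition}
Let $n \in \mathbb{N}$, let $Y \subseteq M_n$ and let $F \subseteq M_{n-1}$ be finite. We say that $Y$ is \emph{free outside $F$} if for every finite $S \subseteq M_{n-1} \setminus F$ and every $P \subseteq S$ there are infinitely many $y \in Y$ with $y \cap S = P$. We say that $Y$ is \emph{large} if it is free outside some finite set.
\end{definition}

A set that is free outside $F$ remains so when $F$ is enlarged. A set of atoms is large exactly when it is infinite.

\begin{lemma} \label{Th:Pigeonhole}
If $Y_1 \cup Y_2 \subseteq M_n$ is large then $Y_1$ or $Y_2$ is large.
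\end{lemma}

\begin{proof}
Let $Y_1 \cup Y_2$ be free outside $F$, and suppose that neither set is large. Choose $P_1 \subseteq S_1$ witnessing that $Y_1$ is not free outside $F$, and then $P_2 \subseteq S_2$ witnessing that $Y_2$ is not free outside $F \cup S_1$. Infinitely many $y \in Y_1 \cup Y_2$ satisfy $y \cap (S_1 \cup S_2) = P_1 \cup P_2$. As $S_1$ and $S_2$ are disjoint, each of them satisfies both $y \cap S_1 = P_1$ and $y \cap S_2 = P_2$. So only finitely many of them lie in $Y_1$ and only finitely many lie in $Y_2$, a contradiction.
\end{proof}

\begin{lemma} \label{Th:Homogeneous}
Let $A \subseteq \M$ be finite, let $n \in \mathbb{N}$ and let $t \subseteq A_{n-1}$. There is a large set $Y_{n,t} \subseteq M_n$ such that
\begin{itemize}
\item[(i)] $y \cap A_{n-1} = t$ for all $y \in Y_{n,t}$,
\item[(ii)] each $a \in A_{n+1}$ either includes $Y_{n,t}$ or is disjoint from it.
\end{itemize}
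\end{lemma}

\begin{proof}
The set $Y = \{ y \in M_n \mid y \cap A_{n-1} = t \}$ is free outside $A_{n-1}$. For $n = 0$ this says that $M_0$ is infinite. For $n > 0$, given $P \subseteq S$, use the finite sets $t \cup P \cup \{w\}$ with $w \in M_{n-1} \setminus (A_{n-1} \cup S)$. Now, for each $a \in A_{n+1}$ in turn, replace $Y$ by one of $Y \cap a$ and $Y \setminus a$ that is large, as Lemma \ref{Th:Pigeonhole} allows.
\end{proof}

\section{Deciding the $\forall^*\exists^*$ sentences}

We now copy a finite set of points from one model to another. Each point $x$ of the second model is assigned a set $Y(x)$ of permitted images in the first, and the copy of $a$ collects those $x$ whose permitted images belong to $a$.

\begin{lemma} \label{Th:Embedding}
Let $\M \models \TST^\infty$, let $A \subseteq \M$ be finite and extensional, and let $\N \models \TST$ have at least $|A_0|$ atoms. There is a type-preserving map $a \mapsto a^*$ from $A$ onto a set $A^* \subseteq \N$ such that every finite $X$ with $A^* \subseteq X \subseteq \N$ has an embedding $f$ into $\M$ with $f(a^*) = a$ for all $a \in A$.
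\end{lemma}

\begin{proof}
Fix sets $Y_{n,t}$ as in Lemma \ref{Th:Homogeneous}. There are finitely many of them at each type, so we can choose finite sets $F_n$ with $A_n \subseteq F_n \subseteq M_n$ such that every $Y_{n+1,t}$ is free outside $F_n$.

We define $a \mapsto a^*$ by recursion on type. On $A_0$ it is any injection into $N_0$. Suppose that it is defined and injective up to type $n$. For $x \in N_n$ let
$$Y(x) = \begin{cases}
\{b\} & \textrm{if } x = b^* \textrm{ with } b \in A_n,\\
Y_{n,t}, \textrm{ where } t = \{ c \in A_{n-1} \mid c^* \in x \}, & \textrm{otherwise,}
\end{cases}$$
and for $a \in A_{n+1}$ let
\begin{equation} \label{Eq:Copy}
a^* = \{ x \in N_n \mid Y(x) \subseteq a \}.
\end{equation}
The set $Y(x)$ depends only on the truth values of the finitely many formulae $x = b^*$ and $c^* \in x$. Thus $a^*$ is defined by a Boolean combination of these formulae, and is a point of $N_{n+1}$ by Comprehension. For $b \in A_n$ we have $b^* \in a^*$ if and only if $b \in a$. Since $A$ is extensional, $a \mapsto a^*$ is injective on $A_{n+1}$, and the recursion continues.

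Now let $X$ be given. We define an injection $f$, again by recursion on type, so that $f(x) \in Y(x)$ for all $x \in X$ and $f(x) \notin F_n$ for all $x \in X_n \setminus A^*$. At type $n$, put $f(a^*) = a$ for $a \in A_n$, and then take the points $x \in X_n \setminus A^*$ one at a time. There are infinitely many $y \in Y(x)$ such that
\begin{equation} \label{Eq:Pattern}
z \in x \iff f(z) \in y \qquad \textrm{for all } z \in X_{n-1} \setminus A^*.
\end{equation}
Indeed, for $n = 0$ the condition is empty and $Y(x)$ is infinite, while for $n > 0$ these points $f(z)$ are distinct and lie outside $F_{n-1}$, and $Y(x)$ is free outside $F_{n-1}$. Let $f(x)$ be such a $y$ that is outside $F_n$ and is not yet a value of $f$.

It remains to check that $z \in x \iff f(z) \in f(x)$ for $z \in X_n$ and $x \in X_{n+1}$.
\begin{itemize}
\item Suppose that $x = a^*$. The set $Y(z)$ contains $f(z)$. It is included in $a$ or disjoint from $a$, either because it is a singleton or by Lemma \ref{Th:Homogeneous}(ii). So (\ref{Eq:Copy}) gives $z \in a^* \iff Y(z) \subseteq a \iff f(z) \in a$.
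\item Suppose that $x \notin A^*$ and $z = c^*$. Since $f(x) \in Y(x)$, Lemma \ref{Th:Homogeneous}(i) gives $c^* \in x \iff c \in f(x)$.
\item If neither $x$ nor $z$ is in $A^*$ then (\ref{Eq:Pattern}) applies. \qedhere
\end{itemize}
\end{proof}

\begin{theorem} \label{Th:Transfer}
Let $\phi = \exists x_1^{r_1} \cdots \exists x_k^{r_k} \forall y_1^{s_1} \cdots \forall y_l^{s_l} \theta$ be a sentence with $\theta$ quantifier-free. If $\phi$ holds in some $\M \models \TST^\infty$ then $\phi$ holds in every $\N \models \TST$ with at least $k$ atoms.
\end{theorem}

\begin{proof}
Let $a_1, \ldots, a_k$ witness $\phi$ in $\M$. We first place them in a finite extensional set $A$. Any $m$ distinct sets can be told apart using at most $m$ points: when the sets are taken in turn, each agrees on the points chosen so far with at most one earlier set, and one more point separates these two. So, working downwards from the highest type $r_i$, let $A_n$ consist of the $a_i$ of type $n$ together with at most $|A_{n+1}|$ points of $M_n$ that tell apart the elements of $A_{n+1}$. Then $A$ is finite and extensional, and $|A_0| \leq k$.

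Let $a \mapsto a^*$ be given by Lemma \ref{Th:Embedding}. For any $e_1, \ldots, e_l \in \N$ of types $s_1, \ldots, s_l$, the lemma provides an embedding $f$ of $A^* \cup \{e_1, \ldots, e_l\}$ into $\M$ with $f(a_i^*) = a_i$. By the choice of the $a_i$,
$$\M \models \theta[a_1, \ldots, a_k, f(e_1), \ldots, f(e_l)],$$
and so $\N \models \theta[a_1^*, \ldots, a_k^*, e_1, \ldots, e_l]$. Hence $a_1^*, \ldots, a_k^*$ witness $\phi$ in $\N$.
\end{proof}

The main theorem of \cite{dfm17} and the conjecture follow together.

\begin{corollary} \label{Th:Main}
$\TST^\infty$, and therefore $\TSTI$, decides every $\forall^*\exists^*$ sentence. In particular it decides those of the forms (A) and (B).
\end{corollary}

\begin{proof}
If such a sentence fails in one model of $\TST^\infty$ then, by Theorem \ref{Th:Transfer} applied to its negation, it fails in all of them.
\end{proof}

\begin{corollary} \label{Th:NF}
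$\NF$ decides every stratified $\forall^*\exists^*$ sentence.
\end{corollary}

\begin{proof}
Let $\phi$ be such a sentence, and assign types to its variables to obtain a sentence $\phi'$ of type theory. Given a model of $\NF$, take a copy of its domain at each type, with its membership relation between consecutive types. The resulting structure satisfies $\TST$, and it satisfies $\phi'$ exactly when the given model satisfies $\phi$. It has infinitely many atoms, because $\emptyset, \{\emptyset\}, \{\{\emptyset\}\}, \ldots$ are distinct in any model of $\NF$. By Corollary \ref{Th:Main}, the truth value of $\phi$ does not depend on the given model.
\end{proof}

We also recover, for all sentences with two blocks of quantifiers, what \cite{dfm17} calls the finitely generated model property.

\begin{corollary} \label{Th:Finite}
A $\forall^*\exists^*$ or $\exists^*\forall^*$ sentence that holds in some model of $\TSTI$ holds in every model of $\TST$ with a sufficiently large finite number of atoms.
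\end{corollary}

\begin{proof}
By Corollary \ref{Th:Main} the sentence has a proof in $\TST^\infty$, and this proof uses only finitely many of the axioms `there are at least $m$ atoms'.
\end{proof}

For sentences of the forms (A) and (B), the intermediate results of \cite{dfm17} name an explicit number of atoms, which the proof of Corollary \ref{Th:Finite} does not. For $\exists^*\forall^*$ sentences, Theorem \ref{Th:Transfer} lowers their bound, which depends on the types, to the number $k$ of existential quantifiers.

Finally, Comprehension was used only to form finite sets and the sets (\ref{Eq:Copy}), all of which have quantifier-free definitions with parameters. So Corollary \ref{Th:Main} holds for $\TST^\infty$ with Comprehension restricted to quantifier-free formulae, and Corollary \ref{Th:NF} holds for the corresponding subsystem $\mathrm{NFO}$ of $\NF$.

\end{document}
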